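\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{pdfborder=0 0 0}
\numberwithin{equation}{section}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\detp}{\det\nolimits_p}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
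\DeclareMathOperator{\tr}{tr}

\title{On the distribution of transmission eigenvalues of dispersive media: accumulation points and Weyl laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nonlinear transmission eigenvalue problem for a Drude--Lorentz medium surrounding a sound-soft obstacle, which arises in cloaking. The domain and the obstacle are arbitrary Lipschitz sets in $\RR^d$, $d\geq 2$, and the coefficient is only measurable. We determine all accumulation points of the spectrum and the rate of accumulation at each. The eigenvalues accumulate at the two poles of the refractive index, as conjectured by Cakoni, Hovsepyan and Vogelius for a spherical cloak, and obey a Weyl law there. If the obstacle is present they also accumulate at the origin. At infinity each half-plane has its own Weyl law, and the difference between the two gives the volume of the hidden obstacle. The laws at the poles and at infinity are proved for a general class of passive dispersive media.
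\end{abstract}

\section{Introduction}

A penetrable object can fail to scatter an incident wave only at a transmission eigenvalue (TE), and the same wave numbers obstruct the sampling methods of inverse scattering; see \cite{CCH22, CV26}. Most of the theory concerns a refractive index that does not depend on the wave number $k$. Actual materials are dispersive, and for cloaking devices dispersion cannot be ignored. Cakoni, Hovsepyan and Vogelius \cite{CHV23} studied an approximate transformation optics cloak with a Drude--Lorentz term. After a change of variables, their cloak is the shell $\epsilon<|x|<2$ around a sound-soft ball of radius $\epsilon$, filled with a medium of index
\begin{equation}\label{DL}
n(x,k)=1+\sigma(k)m(x),\qquad \sigma(k)=\frac{1}{k_0^2-k^2-i\gamma k}.
\end{equation}
Here $k_0$ is the resonant frequency, $\gamma=1$, and $m>0$ is the Jacobian of the blow-up map. They proved that there are no real TEs and that the TEs are discrete outside a certain compact set. On the basis of computations they conjectured that TEs accumulate at the two poles of $\sigma$, and they left the analysis of the full spectrum as an open problem. The problem is neither self-adjoint nor linear in $k^2$, and the contrast $n-1$ vanishes at infinity.

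To gain insight into it, Hovsepyan \cite{H23} considered a formal Born approximation as $\epsilon\to0$, in which the poles and the obstacle both disappear. Separating variables as in \cite{CCR16}, he showed that the Born eigenvalues form an infinite discrete set which avoids a strip around the real axis. Eigenvalue free regions matter for the time-domain linear sampling method \cite{CMS21}.

In this paper we treat the original problem, with no approximation and no symmetry. We prove the conjecture of \cite{CHV23}, with an asymptotic formula for the eigenvalues near each pole. We show that the obstacle creates a third accumulation point, $k=0$, and that there are no others in $\CC$. In particular, an eigenvalue free strip exists exactly when there is no obstacle. At high frequency, the TEs above the real axis count the modes of the empty domain, and those below it count the modes of the medium.

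For a nondispersive index, Weyl laws for the total number of TEs are known under regularity assumptions and a jump condition on the boundary \cite{Rob13, PV17, NN21}. Media containing obstacles are studied in \cite{CCoH12, LV13}, and absorbing media in \cite{CCH12, Vod24}. Lakshtanov and Vainberg \cite{LV15} showed that the real TEs of a lossless medium, counted with signs, are governed by the difference of two Weyl terms. Our separate laws for the two half-planes are a dissipative counterpart of that result. To our knowledge they are new even for the classical absorbing index $n_1+in_2/k$.

Our proofs adapt the fourth order formulation of Rynne and Sleeman \cite{RS91} and the triangular structure found by Sylvester \cite{Syl12}. Counting eigenvalues through determinants and subharmonic functions is a classical method \cite{Mar88, Sjo19}, and determinants were applied to TEs in \cite{PV17}. We also use a weight of Combes--Thomas type, and Backlund's way of bounding the variation of an argument by Jensen's formula. The rate at the origin comes from widths of spaces of harmonic functions, in the spirit of \cite{Wid72}.

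\section{The main result}\label{SECT main}

Let $d\geq2$ and let $D\subset\RR^d$ be a bounded Lipschitz domain. Let $K\subset D$ be either empty or the closure of a Lipschitz open set, and put $\Omega=D\setminus K$. We consider
\begin{equation}\label{TE}
\begin{cases}
\Delta u+k^2n(\cdot,k)u=0 &\text{in }\Omega,\\
\Delta v+k^2v=0 &\text{in }D,\\
u=v,\quad \partial_\nu u=\partial_\nu v\qquad &\text{on }\partial D,\\
u=0 &\text{on }\partial K.
\end{cases}
\end{equation}
We always extend $u$ by zero to $K$. Take $\chi\in C_c^\infty(D)$ equal to $1$ near $K$, and set
\begin{align*}
\CU&=\{u\in L^2(\Omega):\ \Delta u\in L^2(\Omega),\ \chi u\in H^1_0(\Omega)\},\\
\CV&=\{(u,v)\in\CU\times L^2(D):\ \Delta v\in L^2(D),\ (1-\chi)(u-v)\in H^2_0(D)\}.
\end{align*}
By local elliptic estimates these spaces do not depend on $\chi$ and are complete in the graph norm of $\Delta$. With $V=k^2(n-1)$, define
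\[
\CL(k):\CV\to L^2(\Omega)\times L^2(D),\qquad \CL(k)(u,v)=\big((\Delta+k^2+V)u,\ (\Delta+k^2)v\big).
\]

\begin{definition}\label{DEF}
A number $k_*\neq0$ at which $n$ is holomorphic is a TE if $\CL(k_*)$ is not injective. Its multiplicity is the dimension, for large $N$, of the space of $\CV$-valued polynomials $Y(k)$ of degree less than $N$ such that $\CL(k)Y(k)=O((k-k_*)^N)$.
\end{definition}

This is the usual algebraic multiplicity \cite{GS71}, and all counts below include it. We call $m\in L^\infty(\Omega)$ a \emph{profile} if it is real and $\operatorname{ess\,inf}m>0$. We write $c_d=(2\pi)^{-d}|B_1|$, where $B_1$ is the unit ball. If $k_0>\gamma/2>0$, the poles of $\sigma$ are
\[
\kappa_\pm=\pm\beta-\frac{i\gamma}{2},\qquad \beta=\sqrt{k_0^2-\gamma^2/4}.
\]

\begin{theorem}\label{THM main}
Let $n$ be given by \eqref{DL}, where $k_0>\gamma/2>0$ and $m$ is a profile.
\begin{enumerate}
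\item[(i)] No TE is real or purely imaginary. The TEs have finite multiplicities and no limit points in $\CC\setminus\{0,\kappa_+,\kappa_-\}$.

\item[(ii)] Both poles are limit points. The TEs in a small punctured disc around $\kappa_\pm$, ordered by decreasing distance to $\kappa_\pm$, form an infinite sequence with
\[
k_j-\kappa_\pm\sim\mp\frac{\kappa_\pm^2}{2\beta}\left(\frac{c_d}{j}\int_\Omega m^{d/2}dx\right)^{2/d},\qquad j\to\infty.
\]

\item[(iii)] Let $N_\pm(r)$ be the number of TEs with $2k_0\leq|k|\leq r$ and $\pm\Im k>0$. As $r\to\infty$,
\[
N_+(r)\sim2c_d|D|\,r^d,\qquad\qquad N_-(r)\sim2c_d\big(|D|-|K|\big)\,r^d.
\]
For each $\varepsilon>0$, all but $o(r^d)$ of these TEs satisfy $|\Im k|<\varepsilon|\Re k|$.

\item[(iv)] If $K\neq\emptyset$, then $0$ is a limit point, and the TEs near $0$ satisfy
\[
\Im k=-\frac{\gamma}{2k_0^2}(\Re k)^2+O(|k|^3).
\]
The number $N_0(\rho)$ of TEs with $\rho\leq|k|\leq k_0/2$ lies between two positive multiples of $|\ln\rho|^{d-1}$ as $\rho\to0$. If $\Omega$ is a shell between concentric spheres with ratio of radii $M>1$, or if $d=2$ and $\Omega$ is conformally equivalent to such a shell, then
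\[
N_0(\rho)\sim\frac{4}{(d-1)!}\left(\frac{|\ln\rho|}{\ln M}\right)^{d-1}.
\]

\item[(v)] Some strip $\{|\Im k|<c\}$, $c>0$, is free of TEs if and only if $K=\emptyset$.
\end{enumerate}
\end{theorem}

The conjecture of \cite{CHV23} is the first sentence of item $(ii)$, for concentric balls and a particular radial $m$. Items $(ii)$ and $(iii)$ follow from item $(i)$ and the next theorem, which uses only the local form of the dispersion law.

\begin{theorem}\label{THM general}
Suppose that $V(\cdot,k)=z(k)m_k$ near a point $\kappa\in(\CC\setminus\RR)\cup\{\infty\}$, where $k\mapsto m_k\in L^\infty(\Omega)$ is holomorphic at $\kappa$ and $m=m_\kappa$ is a profile.
\begin{enumerate}
\item[(I)] Let $\kappa$ be finite and $z(k)=\alpha/(k-\kappa)$ with $\alpha\in\CC\setminus\{0\}$. Then the TEs near $\kappa$ form an infinite sequence with
\[
k_j-\kappa\sim\alpha\left(\frac{c_d}{j}\int_\Omega m^{d/2}dx\right)^{2/d}.
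\]

\item[(II)] Let $\kappa=\infty$ and let $z(k)$ be one of the functions $-1$, $ik$, $k^2$. Put $n_\infty=1$ in the first two cases and $n_\infty=1+m$ in the third. Assume that $V(\cdot,-\bar k)=\overline{V(\cdot,k)}$, and that $\Im V>0$ a.e.\ for large $k>0$. Then, for $r_0$ large, the numbers of TEs with $r_0\leq|k|\leq r$ and $\pm\Im k>0$ satisfy
\[
N_+(r)\sim2c_d|D|\,r^d,\qquad\qquad N_-(r)\sim2c_d\,r^d\int_\Omega n_\infty^{d/2}dx.
\]
For each $\varepsilon>0$, all but $o(r^d)$ of these TEs satisfy $|\Im k|<\varepsilon|\Re k|$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{REM}\mbox{}

$\bullet$ Let $n=1+\sum_j\sigma_j(k)m^{(j)}(x)$ be a finite sum with arbitrary profiles $m^{(j)}$. Suppose each $\sigma_j$ is a damped Drude--Lorentz term, a Debye term $1/(\gamma_j-ik)$, the conductivity term $i/k$, or the constant $1$, and that not all are constant. Then (II) applies, and (I) applies at every simple non-real pole that belongs to only one term.

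$\bullet$ For a spherical cloak the strip also fails at high frequency. Let $\Omega=\{r_1<|x|<r_2\}$ and let $m$ in \eqref{DL} be radial. Take $v=\sqrt k\,r^{1-d/2}J_{d/2-1}(kr)$, and let $u$ be the radial solution with $u(r_1)=0$, $u'(r_1)=1$. As $\Re k\to+\infty$ in a horizontal strip, $v=O(1)$ and $u=O(1/k)$ on $[r_1,r_2]$. Hence $r^{d-1}(u'v-uv')$ equals $r_1^{d-1}v(r_1)+O(1/k)$ at $r=r_2$. By Rouch\'e's theorem there is a TE within $O(1/k)$ of each large zero of $J_{d/2-1}(kr_1)$.
\end{remark}

We do not determine how far the large TEs are from the real axis. The last example suggests the following explanation of the surplus in item $(iii)$, which we leave open.

\begin{conjecture}
Let $n$ be given by \eqref{DL}, let $D$, $K$ and $m$ be smooth, and let $K$ be strictly convex. For every $C>0$, the number of TEs with $2k_0\leq|k|\leq r$ and $|\Im k|<C$ is asymptotic to $2c_d|K|r^d$.
\end{conjecture}

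Here is the plan of the proof. In Section~\ref{SECT discrete} we write \eqref{TE} as one variational equation for $u-v$ and prove item $(i)$. In Section~\ref{SECT weyl} we rescale $k$ near $\kappa$ by a small parameter $h$, so that about $h^{-d}$ TEs lie in a fixed compact set. They are the zeros of a regularized determinant. Its modulus is at most $e^{o(h^{-d})}$ times that of the determinant of two decoupled Dirichlet problems. A matching lower bound at one or two points then forces the two determinants to have the same distribution of zeros. To tell on which side of the real axis the zeros lie, we add artificial loss to the equation for $u$ and artificial gain to the equation for $v$. This pulls the two families apart, and no eigenvalue crosses the positive axis in the process. Items $(iv)$ and $(v)$ are proved in Section~\ref{SECT origin}.

Throughout, $c$ and $C$ are positive constants that may change, and $\asymp$ means comparability. The symbol $\|\cdot\|$ denotes an $L^2$ norm or an operator norm. The Dirichlet Laplacians are $\Delta_\Omega$ and $\Delta_D$.

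\section{Discreteness of the transmission eigenvalues}\label{SECT discrete}

Introduce the space and the forms
\begin{gather*}
W=\{w\in H^1_0(D):\ \Delta w\in L^2(\Omega),\ (1-\chi)w\in H^2_0(D)\},\\
b(w,w')=\int_\Omega m^{-1}\Delta w\,\Delta\bar w',\qquad\qquad e(w,w')=\int_D\nabla w\cdot\nabla\bar w'.
\end{gather*}
With the inner product $b+e$, the space $W$ is a Hilbert space, compactly embedded in $L^2(D)$. We abbreviate $b(w)=b(w,w)$ and $e(w)=e(w,w)$.

\begin{lemma}\label{LEM green}
If $(u,v)\in\CV$, then $w=u-v\in W$ and
\begin{equation}\label{green}
\int_D\Delta v\,\bar w'=\int_\Omega u\,\Delta\bar w'+e(w,w'),\qquad w'\in W.
\end{equation}
Moreover,
\begin{equation}\label{flux}
\Im\int_\Omega\Delta u\,\bar u=\Im\int_D\Delta v\,\bar v.
\end{equation}
\end{lemma}

\begin{proof}
Since $v\in H^2_{loc}(D)$, we have $w\in W$. Split $w'=(1-\chi)w'+\chi w'$. The first part lies in $H^2_0(D)$ and vanishes near $K$. For it, \eqref{green} follows by moving $\Delta$ from $v$ to the test function and writing $v=u-w$. If $w'$ has compact support in $D$, the left side of \eqref{green} is $-e(u,w')+e(w,w')$, and we may integrate the first term by parts in $\Omega$ because $u$ vanishes on $\partial K$. Taking $w'=w$ shows that
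\[
\int_\Omega\Delta u\,\bar u-\int_D\Delta v\,\bar v=\int_\Omega\Delta w\,\bar u+\int_D\Delta v\,\bar w=2\Re\int_\Omega\Delta w\,\bar u+e(w)
\]
is real.
\end{proof}

Let $P=\Delta+k^2$. When $V$ and $1/V$ are bounded, define
\[
a_k(w,w')=\int_\Omega V^{-1}Pw\,P\bar w'-e(w,w')+k^2\int_Dw\bar w',
\]
and let $A(k)$ be the operator of this form on $W$. It is holomorphic in $k$.

\begin{lemma}\label{LEM reduction}
Let $(f_1,f_2)\in L^2(\Omega)\times L^2(D)$. The formulas
\begin{equation}\label{u via w}
w=u-v,\qquad\qquad u=V^{-1}(f_1-f_2-Pw)\quad\text{in }\Omega
\end{equation}
give a bijection between the solutions of $\CL(k)(u,v)=(f_1,f_2)$ and the solutions $w\in W$ of
\begin{equation}\label{weak}
a_k(w,w')=\int_\Omega V^{-1}(f_1-f_2)P\bar w'-\int_Df_2\bar w',\qquad w'\in W.
\end{equation}
The families $\CL$ and $A$ have the same eigenvalues, with the same multiplicities.
\end{lemma}

\begin{proof}
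Subtracting the equations for $u$ and $v$ gives \eqref{u via w}, and inserting this in \eqref{green} gives \eqref{weak}. Conversely, let $w$ solve \eqref{weak} and define $u,v$ by \eqref{u via w}. Test functions $w'\in C_c^\infty(D)$ show that $Pv=f_2$ in $D$. Thus $u=v+w$ lies in $H^1_{loc}(D)$ and vanishes on $K$. Hence $(u,v)\in\CV$ and $(P+V)u=f_1$. When $f_1=f_2=0$, both steps remain valid for polynomials in $k$ modulo $(k-k_*)^N$. This gives the equality of multiplicities.
\end{proof}

Let $B$ and $E=I-B$ be the operators of $b$ and $e$ on $W$. Let $\CH$ be the $e$-orthogonal projection of $H^1_0(D)$ onto the complement of $H^1_0(\Omega)$. Thus $\CH w$ equals $w$ on $K$ and is harmonic in $\Omega$.

\begin{lemma}\label{LEM ess}
The essential spectrum of $B$ is contained in $\{0,1\}$.
\end{lemma}

\begin{proof}
The map $Sw=\chi\CH w$ is bounded on $W$. In $\Omega$ we have $\Delta Sw=[\Delta,\chi]\CH w$, so $B^{1/2}S$ is compact by interior estimates for harmonic functions. The function $w_1=w-Sw$ lies in $H^1_0(\Omega)$, so $e(w_1)\leq\|\Delta w_1\|_{L^2(\Omega)}\|w_1\|$. Hence $E^{1/2}(I-S)$ is compact. It follows that $B(I-B)=EBS+BE(I-S)$ is compact.
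\end{proof}

\begin{proof}[Proof of item $(i)$ of Theorem~\ref{THM main}]
Here $V=\zeta m$, where
\begin{equation}\label{zeta}
\zeta=\zeta(k)=k^2\sigma(k).
\end{equation}
On the connected set $\CC\setminus\{0,\kappa_\pm\}$, the operator $A(k)$ differs from $\zeta^{-1}B-E$ by a compact operator. By Lemma~\ref{LEM ess} it is Fredholm of index zero. For a solution of \eqref{TE}, the identity \eqref{flux} reads
\begin{equation}\label{energy}
\Im\zeta\int_\Omega m|u|^2=\Im(k^2)\big(\|v\|^2-\|u\|^2\big).
\end{equation}
If $k\neq0$ is real, then $\Im\zeta\neq0$ and so $u=0$. Then $v\in H^2_0(D)$ extends by zero to a compactly supported solution of the Helmholtz equation in $\RR^d$, so $v=0$. If $k\neq0$ is imaginary, then $\zeta<0$ and $k^2<0$, so $a_k$ is negative definite. The analytic Fredholm theorem completes the proof.
\end{proof}

\section{The transmission eigenvalues near the poles and near infinity}\label{SECT weyl}

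This section proves Theorem~\ref{THM general}. That theorem applies to \eqref{DL} because $\zeta$ has residue $\mp\kappa_\pm^2/(2\beta)$ at $\kappa_\pm$, and $\zeta(\infty)=-1$.

We use a small parameter $h>0$, a variable $\omega\in\CC^*=\CC\setminus\{0\}$, and an auxiliary parameter $\tau\in\CC$ with $|\tau|\leq1$. Put $\ell=\ln(1/h)$. The two regimes are
\begin{equation}\label{cases}
\begin{array}{llll}
\text{Case I:}&\omega=h^2z(k),\ \ \tau=0,\quad&m_*=m,&\mu_1=\omega,\quad\mu_2=-\ell^{-2};\\[3pt]
\text{Case II:}&\omega=hk,&m_*=n_\infty,\quad&\mu_1=\omega^2+i\tau,\quad\mu_2=\omega^2-i\tau.
\end{array}
\end{equation}
Estimates are understood for small $h$, uniformly in $\tau$ and locally uniformly in $\omega$. In both cases $c\leq|z|\leq Ch^{-2}$ and $m_k=m+O(h)$. We set $m_k=1$ on $K$.

Let $\delta(x)$ be the distance from $x$ to $\partial D$, and let $\psi$ be the indicator function of $\{\delta>4\sqrt h\}$. The operator with artificial loss and gain is
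\[
\CL_\tau(k)(u,v)=\CL(k)(u,v)+ih^{-2}\tau\psi\,(m_*u,\,-v).
\]
Put $L=1-h^2\Delta$, $G_\Omega=(1-h^2\Delta_\Omega)^{-1}$ and $G_D=(1-h^2\Delta_D)^{-1}$. We will compare $\CL_\tau$ with
\begin{equation}\label{model}
I+\CT_0=\diag\big((-h^2\Delta_\Omega-\mu_1m_*)G_\Omega,\ (-h^2\Delta_D-\mu_2)G_D\big),
\end{equation}
that is, $\CT_0=-\diag\big((1+\mu_1m_*)G_\Omega,\,(1+\mu_2)G_D\big)$. The natural value of $\mu_2$ in Case I would be $0$. The small shift keeps the inverse of the second block under control.

\subsection{Reduction to a determinant}

Fix $p=d+1$ and write $\|\cdot\|_p$ for the Schatten norm. We call a family of operators $T$ \emph{moderate} if $\|T\|\leq C$ and $\|T\|_p^p\leq Ch^{-d}$. We call it \emph{negligible} if, in addition, $\|T\|_p^p\leq Ch^{-d+c}$ for some $c>0$. Both classes are stable under sums, adjoints and multiplication by uniformly bounded families. Let $\Pi$ be the orthogonal projection of $L^2(D)$ onto $X=\{f\in L^2(D):Lf=0\}$.

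\begin{lemma}\label{LEM negligible}
Let $G$ be $G_\Omega$ or $G_D$.
\begin{enumerate}
\item[(i)] $G$ and $h\nabla G$ are moderate, and $(1-\psi)G$ is negligible.
\item[(ii)] $1_{\{\delta>\sqrt h\}}\Pi$ and $1_{\{\delta>\sqrt h\}}\nabla\Pi$ have Hilbert--Schmidt norms $O(h^N)$ for every $N$.
\item[(iii)] $Gq\Pi$ is negligible for every uniformly bounded family of functions $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ The Dirichlet eigenvalues satisfy $\lambda_j\geq cj^{2/d}$, so $G^{1/2}$ is moderate. Also $\|h\nabla Gf\|\leq\|G^{1/2}f\|$. Next, let $\Lambda$ be the Fourier multiplier $(1+h^2|\xi|^2)^{1/2}$ on $\RR^d$. After extension by zero, $\|\Lambda G\|\leq1$. The layer $Z=\{x\in D:\delta\leq4\sqrt h\}$ has volume $O(\sqrt h)$. The Kato--Seiler--Simon inequality $\|f(x)g(-i\nabla)\|_p\leq C\|f\|_{L^p}\|g\|_{L^p}$ \cite[Theorem 4.1]{Sim05} gives $\|1_Z\Lambda^{-1}\|_p^p\leq Ch^{-d+1/2}$.

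$(ii)$ The mean of $f\in X$ over a ball $B(y,r)\subset D$ is $f(y)$ times the mean of $e^{x_1/h}$ over $B(0,r)$. Hence $|f(y)|\leq Cr^{-d/2}e^{-r/(2h)}\|f\|$. Take $r=\sqrt h/2$ and use interior gradient estimates. The resulting pointwise bounds control the Hilbert--Schmidt norms.

$(iii)$ Write $Gq\Pi=G(1-\psi)q\Pi+Gq\psi\Pi$.
\end{proof}

\begin{lemma}\label{LEM normal form}
There are invertible operators $\CS_1,\CS_2$, holomorphic in $(\omega,\tau)$, such that
\[
\CS_1\CL_\tau\CS_2=I+\CT\qquad\text{on }L^2(\Omega)\times L^2(D),
\]
where $\CT$ is moderate and has the following properties.
\begin{enumerate}
\item[(i)] In Case II, $\CT-\CT_0$ is negligible. In Case I, $\CT-\CT_0+\diag(0,\ell^{-2}G_D)$ is negligible.
\item[(ii)] There is $\tau_0>0$ such that, for $|\tau|\leq\tau_0$, the inverse of $I+\CT$ exists and has norm at most $h^{-C}$ at the base points: $\omega=-1$ in Case I and $\omega=\pm i$ in Case II.
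\end{enumerate}
\end{lemma}

\begin{proof}
$\bullet$ \emph{New unknowns.} Choose the cutoff $\chi$ equal to $1$ on $\{\delta\geq4\sqrt h\}$ and supported in $\{\delta>3\sqrt h\}$. Choose $\chi_1$ equal to $1$ on $\{\delta\geq2\sqrt h\}$ and supported in $\{\delta>\sqrt h\}$. Both take values in $[0,1]$, and their derivatives of order $j$ are $O(h^{-j/2})$. Put
\[
\theta=h^{2\chi_1},\qquad\qquad y=\frac{\theta}{h^2z}\big((1-\chi)u-v\big).
\]
The map $(u,v)\mapsto(u,y)$ is an isomorphism of $\CV$ onto $\CU\times H^2_0(D)$. We have $-h^2\CL_\tau(u,v)=(F_1,F_2)$, where $F_1=(L-q_1)u$, $F_2=(L-q_2)v$ and
\[
q_1=1+h^2k^2+h^2V+i\tau m_*\psi,\qquad\qquad q_2=1+h^2k^2-i\tau\psi.
\]
Since $(1-\chi)(q_1-q_2)=h^2z(1-\chi)m_k$, a direct computation gives
\begin{equation}\label{row2}
F_3:=\frac{\theta}{h^2z}\big((1-\chi)F_1-F_2\big)=(L-q_2+Q_1)y+(Q_2-\widetilde m)u,
\end{equation}
where
\[
\widetilde m=\theta(1-\chi)m_k,\qquad Q_1=\theta L\theta^{-1}-L,\qquad Q_2=-z^{-1}h^2[\Delta,\chi].
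\]
In $Q_2$ we used that $\theta=h^2$ on the support of $\chi$; this is the purpose of the weight. Each $Q_j$ has the form $a\cdot h\nabla+a_0$, with coefficients $O(\ell\sqrt h)$ supported in $\{\sqrt h<\delta\leq4\sqrt h\}$. The function $\widetilde m$ equals $m_k$ for $\delta\leq\sqrt h$ and vanishes for $\delta\geq4\sqrt h$.

$\bullet$ \emph{Removing the boundary conditions.} For $(f,g)\in L^2(\Omega)\times L^2(D)$ set
\begin{equation}\label{param}
u=G_\Omega f+(1-\chi)\Pi g,\qquad\qquad y=G_D(I-\Pi)g.
\end{equation}
The operator $L$ maps $H^2_0(D)$ isomorphically onto $X^\perp$. Hence \eqref{param} is an isomorphism onto $\CU\times H^2_0(D)$, with inverse
\begin{equation}\label{inverse}
\Pi g=(I-G_DL)\big((1-\chi)u\big),\qquad(I-\Pi)g=Ly,\qquad f=L\big(u-(1-\chi)\Pi g\big).
\end{equation}
Let $\CA(f,g)=(F_1,F_3)$. Explicitly,
\begin{equation}\label{A}
\begin{split}
F_1&=(I-q_1G_\Omega)f-q_1(1-\chi)\Pi g+h^2[\Delta,\chi]\Pi g,\\
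F_3&=(Q_2-\widetilde m)G_\Omega f+(I-q_2G_D+Q_1G_D)(I-\Pi)g+(Q_2-\widetilde m)(1-\chi)\Pi g.
\end{split}
\end{equation}
By Lemma~\ref{LEM negligible}, $\CA$ equals $\CN-\CG$ up to a negligible operator, where
\[
\CN=\begin{pmatrix}I&-q_1(1-\chi)\Pi\\0&J\end{pmatrix},\qquad J=I-\Pi-m_k\Pi,\qquad\CG=\diag(q_1G_\Omega,q_2G_D).
\]
With respect to $X\oplus X^\perp$, the operator $J$ is triangular with diagonal entries $-\Pi m_k\Pi$ and $I$. As $\Re m_k\geq c$, both $J$ and $\CN$ have uniformly bounded inverses. Define $I+\CT=\CA\CN^{-1}$. This has the form $\CS_1\CL_\tau\CS_2$. By \eqref{row2}, \eqref{inverse} and interior estimates, $\|\CS_j^{-1}\|\leq h^{-C}$.

We have $\CG\CN^{-1}=\CG+\CG(I-\CN)\CN^{-1}$, and the last term is negligible by part $(iii)$ of Lemma~\ref{LEM negligible}. Thus $\CT+\CG$ is negligible. In $\CG$ we may replace $\psi$ by $1$ and drop the terms of size $O(h)$ from $q_1,q_2$, again with a negligible error. This proves $(i)$.

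$\bullet$ \emph{The base points.} In Case I, $\omega=-1$ means $V=-h^{-2}m_k$. Then
\[
-a_k(w,w)=\big(1+O(h)\big)\big(h^2b(w)+e(w)\big)-k^2\|w\|^2.
\]
Since $k^2\to\kappa^2\notin[0,\infty)$, we get $|a_k(w,w)|\geq c(h^2b(w)+e(w))$. The Lax--Milgram lemma and Lemma~\ref{LEM reduction} give $\|\CL(k)^{-1}\|\leq h^{-C}$, which suffices.

In Case II let $\omega=\pm i$. If $z=-1$ or $z=ik$, then $q_1,q_2=O(h+|\tau|)$. By \eqref{A}, in the operator norm,
\[
\CA=\begin{pmatrix}I&0\\-\widetilde mG_\Omega&J\end{pmatrix}+O(|\tau|)+o(1).
\]
So $\CA$ has a uniformly bounded inverse for small $\tau$. If $z=k^2$, then $k^2=-h^{-2}$, $V=-h^{-2}m_k$, and
\[
-\Re a_k(w,w)\geq ch^2\|Pw\|_{L^2(\Omega)}^2+e(w)+h^{-2}\|w\|^2.
\]
Thus \eqref{weak} is uniquely solvable, with $\|Pw\|_{L^2(\Omega)}+h^{-2}\|w\|\leq C\|(f_1,f_2)\|$. By \eqref{u via w}, $\CL(k)^{-1}$ has norm $O(h^2)$ on $L^2\times L^2$. A Neumann series gives the same bound for $\CL_\tau(k)^{-1}$ when $\tau$ is small, and the equations then bound the graph norm.
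\end{proof}

\subsection{Comparison with the Dirichlet problems}

Let $\detp$ be the regularized determinant (see Appendix~\ref{SECT App det}), and set
\[
F_h(\omega,\tau)=\detp(I+\CT),\qquad\phi_h=h^d\ln|F_h|,\qquad\phi_h^0=h^d\ln|\detp(I+\CT_0)|.
\]
The function $F_h$ is holomorphic, and its zeros in $\omega$ correspond, with multiplicities, to the eigenvalues of $\CL_\tau$ \cite{GS71}. Both $\phi_h$ and $\phi_h^0$ are subharmonic in $\omega$. By Lemma~\ref{LEM det} they are bounded above, uniformly in $h$.

We recall a compactness principle \cite[Theorem 4.1.9]{Hor83}. Consider a sequence of subharmonic functions on a connected open set, locally uniformly bounded above. Either it tends to $-\infty$ locally uniformly, or a subsequence converges in $L^1_{loc}$ to a subharmonic function. This limit is at every point at least the upper limit of the subsequence.

\begin{lemma}\label{LEM compare}
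Fix $\tau\in[0,\tau_0]$, with $\tau=0$ in Case I. As $h\to0$, the families $\phi_h(\cdot,\tau)$ and $\phi_h^0(\cdot,\tau)$ are relatively compact in $L^1_{loc}(\CC^*)$, and their difference tends to zero in this space.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of $\omega\in\CC^*$ for which $\mu_1$ or $\mu_2$ lies in $[0,\infty)$. It is a half-line in Case I. In Case II it consists of two half-lines if $\tau=0$, and of four disjoint hyperbolic arcs if $\tau>0$. In all cases $\Sigma$ has measure zero, and each component of $\CC^*\setminus\Sigma$ contains a base point.

Let $\omega$ range over a compact subset of $\CC^*\setminus\Sigma$. The first block of \eqref{model} has the inverse $I+(1+\mu_1m_*)(-h^2\Delta_\Omega-\mu_1m_*)^{-1}$, and similarly for the second. These inverses are uniformly bounded, except that the second is $O(\ell^2)$ in Case I. By Lemma~\ref{LEM normal form},
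\[
I+\CT=(I+\CT_0)(I+R),\qquad R=R_1+R_2,
\]
where $\ell^{-2}R_1$ is negligible. Here $R_2=0$ in Case II, and $R_2=-\diag(0,(1-\ell^2h^2\Delta_D)^{-1})$ in Case I. Thus $\|R_2\|\leq1$ and $\|R_2\|_p^p\leq C(\ell h)^{-d}$. Since $d\geq2$,
\begin{equation}\label{R small}
h^d\|R\|_p^p\leq C\ell^{-2}.
\end{equation}
Apply part $(iii)$ of Lemma~\ref{LEM det} and expand the polynomial in $\CT_0,R_1,R_2$. By H\"older's inequality, a monomial containing $R_1$ has trace $O(\ell^Ch^{-d+c})$. Every other monomial contains $R_2$ and has trace $O(\ell^{-d/p}h^{-d})$. Hence
\[
\phi_h-\phi_h^0=h^d\ln|\detp(I+R)|+o(1).
\]
By \eqref{R small} and part $(i)$ of Lemma~\ref{LEM det}, this is at most $o(1)$. At a base point $\|(I+R)^{-1}\|\leq h^{-C}$, so part $(ii)$ of that lemma shows that it is also at least $-C\ell^{-1}-o(1)$.

Off $\Sigma$ the function $\phi_h^0$ is harmonic, so $\phi_h-\phi_h^0$ is subharmonic. By the compactness principle, each of its subsequential limits is nonpositive and vanishes at the base points. By the maximum principle these limits are zero. Thus $\phi_h-\phi_h^0\to0$ in $L^1_{loc}(\CC^*\setminus\Sigma)$.

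Finally, $\phi_h^0\geq-C$ at the base points. For the blocks with bounded inverse this follows from Lemma~\ref{LEM det}. The remaining block has eigenvalues $(h^2\lambda_j+\ell^{-2})/(1+h^2\lambda_j)$, and we use in addition that $h^d\sum_{h^2\lambda_j\leq1}\ln(h^2\lambda_j)\geq-C$, because $\lambda_j\geq cj^{2/d}$. Therefore neither $\phi_h^0$ nor $\phi_h$ has a subsequence tending to $-\infty$, and both families are relatively compact in $L^1_{loc}(\CC^*)$. Along any subsequence on which both converge, the limits agree off the null set $\Sigma$.
\end{proof}

The zeros $\omega_j$ of $F_h(\cdot,\tau)$ define the measure $h^d\sum\delta_{\omega_j}=\Delta\phi_h/(2\pi)$. By Lemma~\ref{LEM compare} it has the same vague limit on $\CC^*$ as the corresponding measure for \eqref{model}. That limit is given by Weyl's law for measurable weights \cite{BS80}: the number of Dirichlet eigenvalues $\lambda\leq t$ of $-\Delta u=\lambda m_*u$ in $\Omega$ is asymptotic to $c_dt^{d/2}\int_\Omega m_*^{d/2}$, and likewise for $D$ with weight $1$. Also, $F_h\not\equiv0$ shows that the TEs near $\kappa$ are isolated and of finite multiplicity.

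\subsection{Case I: the regime $k\to\kappa$}

The second block of \eqref{model} is invertible, so the limit measure is $c_d\big(\int_\Omega m^{d/2}\big)\,d(t^{d/2})$ on $(0,\infty)$. This gives the asymptotic number of TEs with $h^{-2}<|z|\leq2h^{-2}$. Summing over dyadic annuli, the number of TEs near $\kappa$ with $|z|\leq t$ is asymptotic to $c_dt^{d/2}\int_\Omega m^{d/2}$.

Since $k-\kappa=\alpha/z$, it remains to show that $\arg z(k_j)\to0$. Let $w_j\in\ker A(k_j)$ be normalized by $b(w_j)/|z(k_j)|+e(w_j)=1$. For fixed $w'\in C_c^\infty(D)$, the first term of $a_{k_j}(w_j,w')$ is $O(|z(k_j)|^{-1/2})$. So every weak limit of $w_j$ in $H^1_0(D)$ solves $(\Delta+\kappa^2)w=0$, and hence is zero. Thus $\|w_j\|\to0$, and $a_{k_j}(w_j,w_j)=0$ gives
\[
b(w_j)/z(k_j)-e(w_j)\to0.
\]
By the normalization, both terms tend to $1/2$ in modulus, and $\arg z(k_j)\to0$. This proves (I).

\subsection{Case II: the regime $k\to\infty$}

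For $\tau=0$ the limit measure is carried by the real axis. On $(0,\infty)$ it equals
\begin{equation}\label{total}
c_d\Big(|D|+\int_\Omega n_\infty^{d/2}\Big)\,d(x^d).
\end{equation}
We must find the part that comes from the upper half-plane. Write $\omega=x+iy$, and fix a real $\eta\in C_c^\infty(\{x>0\})$ with $\partial_y\eta=0$ on the real axis. Set
\[
S_h(\tau)=h^d\sum_{F_h(\omega,\tau)=0,\ \Im\omega>0}\eta(\omega).
\]
For $0<\tau\leq\tau_0$, the limit measure in $\{x>0\}$ lives on the curve $\omega=\sqrt{t+i\tau}$, which comes from $\Delta_D$, and the curve $\omega=\sqrt{t-i\tau}$, which comes from $\Delta_\Omega$. They lie on opposite sides of the real axis. Hence
\begin{equation}\label{tau positive}
\lim_{h\to0}S_h(\tau)=c_d|D|\int_0^\infty\eta\big(\sqrt{t+i\tau}\big)\,d(t^{d/2}).
\end{equation}
The next lemma lets us exchange the limits $h\to0$ and $\tau\to0$.

\begin{lemma}\label{LEM exchange}
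$\displaystyle\lim_{\tau\to0^+}\limsup_{h\to0}|S_h(\tau)-S_h(0)|=0$.
\end{lemma}

\begin{proof}
Let $k>0$ be large, $\tau\geq0$, and $\CL_\tau(k)(u,v)=0$. By \eqref{flux},
\[
\int_\Omega\big(\Im V+h^{-2}\tau m_*\psi\big)|u|^2+h^{-2}\tau\int_D\psi|v|^2=0.
\]
So $u=0$ and $\tau\psi v=0$, and then $v=0$ as in Section~\ref{SECT discrete}. Let $[x_1,x_2]\subset(0,\infty)$ contain the real points of the support of $\eta$. For small $h$, the function $F_h$ therefore has no zeros on $[x_1,x_2]\times[0,\tau_0]$, and it has a continuous argument there. Green's formula in the upper half-plane and the Cauchy--Riemann equations give
\begin{equation}\label{S formula}
2\pi S_h(\tau)=\int_{y>0}\phi_h(\omega,\tau)\,\Delta\eta\,dx\,dy-h^d\int_{x_1}^{x_2}\partial_x\eta(x)\,\arg F_h(x,\tau)\,dx.
\end{equation}
We estimate the change of each term between $0$ and $\tau$.

In the first term we may replace $\phi_h$ by $\phi_h^0$, by Lemma~\ref{LEM compare}. Let $\omega$ lie in a compact subset of $\{y>0\}$. By Lemma~\ref{LEM det}, $\phi_h^0$ is a uniformly bounded harmonic function of $\tau$ in a small disc, so $|\phi_h^0(\omega,\tau)-\phi_h^0(\omega,0)|\leq C\tau$. Moreover, the functions $\phi_h^0(\cdot,\tau)$ are bounded above, and bounded below at $\omega=i$, uniformly in $h$ and $\tau\in[0,\tau_0]$. They are thus relatively compact in $L^1_{loc}$, and hence uniformly integrable on the support of $\eta$. So the change of the first term vanishes in the iterated limit.

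For the second term fix $x$, and put
\[
g(s)=\frac{F_h(x,s)}{F_h(x,0)},\qquad\qquad\tilde g(s)=\tfrac12\big(g(s)+\overline{g(\bar s)}\big).
\]
Then $\tilde g$ is holomorphic, $\tilde g(0)=1$, and $\ln|\tilde g|\leq h^{-d}(C-\phi_h(x,0))$ on the unit disc. By Jensen's formula, $\tilde g$ has at most $h^{-d}(C-\phi_h(x,0))/|\ln\tau|$ zeros with $|s|\leq\tau$. For real $s$ we have $\tilde g=\Re g$, so $\arg g$ changes by at most $\pi$ between consecutive real zeros. Therefore
\[
h^d\,|\arg F_h(x,\tau)-\arg F_h(x,0)|\leq\pi h^d+\pi\,\frac{C-\phi_h(x,0)}{|\ln\tau|}.
\]
The functions $\phi_h(\cdot,0)$ are bounded in $L^1_{loc}(\CC^*)$. By the Riesz representation, near $[x_1,x_2]$ each is the logarithmic potential of a measure of uniformly bounded mass plus a uniformly bounded harmonic function. Hence $\int_{x_1}^{x_2}|\phi_h(x,0)|\,dx\leq C$. The change of the second term in \eqref{S formula} is thus $O(h^d+|\ln\tau|^{-1})$.
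\end{proof}

By \eqref{tau positive} and Lemma~\ref{LEM exchange}, $S_h(0)\to c_d|D|\int_0^\infty\eta(x)\,d(x^d)$. So the zeros in the upper half-plane account for the first term of \eqref{total}. There are no real zeros, so those in the lower half-plane account for the second. The TEs and their multiplicities are symmetric under $k\mapsto-\bar k$, which gives the factor $2$. Summation over dyadic annuli completes the proof of (II).

\section{The transmission eigenvalues near the origin and the eigenvalue free strip}\label{SECT origin}

We return to the index \eqref{DL}, with $\zeta$ as in \eqref{zeta}, and prove items $(iv)$ and $(v)$ of Theorem~\ref{THM main}.

\subsection{The case $K\neq\emptyset$}

Call $t>0$ a \emph{static eigenvalue} if $B-tE$ has a kernel. By Lemma~\ref{LEM ess}, static eigenvalues can accumulate only at $0$ and $\infty$. Let $X_0$ be the space of harmonic functions in $L^2(D)$, and consider the compact operator
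\[
\CR:X_0\to H^1_0(D),\qquad\CR v=\CH(\chi v),
\]
where $H^1_0(D)$ carries the inner product $e$. Let $s_1\geq s_2\geq\dots$ be its singular values. They are estimated in Lemma~\ref{LEM widths}.

\begin{lemma}\label{LEM static}
Up to finitely many, the static eigenvalues in $(0,1)$ form a sequence $\{t_j\}_{j\geq j_0}$ with $t_j\asymp s_j^2$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{LEM reduction} with $P=\Delta$ and $V=tm$. The kernel of $B-tE$ corresponds to the pairs $(u,v)\in\CV$ with $v\in X_0$ and $(\Delta+tm)u=0$. Put $Uv=v-\CR v$, a function which vanishes on $K$ and is harmonic in $\Omega$. The map $U:X_0\to L^2(D)$ is a compact perturbation of the inclusion. It is injective because $X_0\cap H^1_0(D)=\{0\}$, so it is bounded below.

Let $\Gamma=(-\Delta_\Omega)^{-1}$ and $0<t\leq t_*$, with $t_*$ small. Given $v\in X_0$, the only solution $u$ that vanishes on $K$ and has $w=u-v\in H^1_0(D)$ is $u=(I-t\Gamma m)^{-1}Uv$. The remaining condition $(1-\chi)w\in H^2_0(D)$ says that $\Delta((1-\chi)w)$ is orthogonal to $X_0$. For $v'\in X_0$ write $v'=Uv'+\CR v'$ and integrate by parts, using $e(\chi w,v')=0$. This gives
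\[
\int_D\Delta\big((1-\chi)w\big)\bar v'=\int_\Omega\Delta w\,\overline{Uv'}-e(w,\CR v')=-t\int_\Omega mu\,\overline{Uv'}+e(\CR v,\CR v').
\]
In the last step we used that $w+\CR v\in H^1_0(\Omega)$. So the condition becomes
\[
\CR^*\CR v=t\,T(t)v,\qquad T(t)=U^*m^{1/2}\big(I-tm^{1/2}\Gamma m^{1/2}\big)^{-1}m^{1/2}U.
\]
The self-adjoint operator $T(t)$ increases with $t$, and $c\leq T(t)\leq C$. By the min-max principle, the $j$-th eigenvalue of $\CR^*\CR$ relative to $T(t)$ is continuous, nonincreasing in $t$, and comparable to $s_j^2$. It equals $t$ for at most one $t\in(0,t_*]$, and for exactly one if $j$ is large.
\end{proof}

Now let $k$ be small, $t=|\zeta(k)|\asymp|k|^2$, and $\|w\|_t^2=b(w)/t+e(w)$. Expanding $a_k$ and using Poincar\'e's inequality, we find
\begin{equation}\label{perturbation}
\big|a_k(w,w')-\big(\zeta^{-1}b(w,w')-e(w,w')\big)\big|\leq C\sqrt t\,\|w\|_t\|w'\|_t.
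\end{equation}
By Lemmas~\ref{LEM static} and \ref{LEM widths}, every interval $[t',2t']$ with $t'$ small contains a point $t$ at distance at least $ct|\ln t|^{1-d}$ from all static eigenvalues. Call such a $t$ \emph{good}. By the spectral theorem for $B$, the operator of the form $\zeta^{-1}b-e$ in the norm $\|\cdot\|_t$ is normal. Its spectrum lies in the closure of the set of numbers
\[
\frac{\lambda/\zeta-1}{\lambda/t+1},
\]
where $\lambda$ runs over the static eigenvalues, $0$ and $\infty$. For good $t$, these numbers have modulus at least $c|\ln t|^{1-d}$, which is much larger than $\sqrt t$. By \eqref{perturbation}, every convex combination of $A(k)$ and $\zeta^{-1}B-E$ is then invertible on the curve $|\zeta(k)|=t$.

All these combinations are holomorphic Fredholm families. By the operator Rouch\'e theorem \cite{GS71}, the total multiplicity between two such curves stays constant along the homotopy. Near $0$ the map $k\mapsto\zeta$ is two-to-one. Hence the number of TEs between the curves is twice the number of static eigenvalues between the two values of $t$. Lemmas~\ref{LEM static} and \ref{LEM widths} now give all the assertions about $N_0(\rho)$.

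To locate these TEs, let $0\neq w\in\ker A(k)$. Taking $w'=w$ in \eqref{perturbation} shows that $b(w)\asymp te(w)$ and $\arg\zeta=O(|k|)$. Therefore $\Im(k^2)=O(|k|^3)$. Also $u=-Pw/(\zeta m)$ satisfies $\|u\|\asymp e(w)^{1/2}/|k|$, so $\|u-v\|\leq C|k|\|u\|$. Now \eqref{energy} gives $\Im\zeta=O(|k|^4)$. Since
\[
k_0^2\zeta=k^2+i\gamma k_0^{-2}k^3+O(|k|^4),
\]
we obtain $2\Re k\,\Im k=-\gamma k_0^{-2}(\Re k)^3+O(|k|^4)$. This proves item $(iv)$, and with it the ``only if'' part of item $(v)$.

\subsection{The case $K=\emptyset$}

Now $W=H^2_0(D)$. Write $k^2=\lambda+i\mu$ with $\lambda,\mu$ real. For $w\in H^2_0(D)$, Rellich's identity reads
\[
\Re\int_D(\Delta+\lambda)w\,\big(x\cdot\nabla\bar w+\tfrac d2\bar w\big)=-\|\nabla w\|^2.
\]
Hence $\|w\|+\|\nabla w\|\leq C\|(\Delta+\lambda)w\|$. Since $\lambda\|w\|^2=\|\nabla w\|^2+\int_D(\Delta+\lambda)w\,\bar w$, we get
\begin{equation}\label{rellich}
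\big(1+\sqrt{|\lambda|}\big)\|w\|\leq C\|(\Delta+\lambda)w\|.
\end{equation}
Let $k$ be a TE, $0\neq w\in\ker A(k)$, and $f=Pw$. The equation $\zeta a_k(w,w)=0$ is
\[
\int_Dm^{-1}|f|^2+\int_D\big(2i\mu m^{-1}+\zeta\big)f\bar w=0.
\]
So $\|f\|\leq C(|\mu|+|\zeta|)\|w\|$, and \eqref{rellich} gives $1+\sqrt{|\lambda|}\leq C(|\mu|+|\zeta|)$. This is impossible for small $|k|$. It is also impossible for large $|k|$ with $|\Im k|$ below a small constant, because $\zeta$ is then bounded and $\mu=2\Re k\Im k$. Item $(i)$ takes care of the remaining compact part of the real axis. The proof of Theorem~\ref{THM main} is complete.

\appendix

\section{Appendix}

\subsection{Some properties of regularized determinants}\label{SECT App det}

Let $\|T\|_p<\infty$, let $\xi_j$ be the eigenvalues of $T$, and put $r(\xi)=\sum_{i=1}^{p-1}(-\xi)^i/i$. Then
\[
\detp(I+T)=\prod_j(1+\xi_j)e^{r(\xi_j)}.
\]
This is a holomorphic function on the Schatten class \cite[Chapter 9]{Sim05}. The following facts are standard; for the third see also \cite{BCG21}.

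\begin{lemma}\label{LEM det}\mbox{}
\begin{enumerate}
\item[(i)] $\ln|\detp(I+T)|\leq C\|T\|_p^p$.
\item[(ii)] $\ln|\detp(I+T)|\geq-C\|T\|_p^p\,\ln\big(2+\|(I+T)^{-1}\|\big)$.
\item[(iii)] If $I+T=(I+T_1)(I+T_2)$, then
\[
\detp(I+T)=\detp(I+T_1)\,\detp(I+T_2)\,e^{\tr Y(T_1,T_2)},
\]
where $Y$ is a fixed noncommutative polynomial, each of whose monomials has degree at least $p$ and contains $T_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|1+\xi|\geq1/2$, then $\big|\ln|(1+\xi)e^{r(\xi)}|\big|\leq C|\xi|^p$. Any other eigenvalue satisfies $1/2\leq|\xi|\leq3/2$ and $|1+\xi|\geq\|(I+T)^{-1}\|^{-1}$. Weyl's inequality $\sum|\xi_j|^p\leq\|T\|_p^p$ now gives $(i)$ and $(ii)$.

For operators of finite rank, $(iii)$ holds with the polynomial $r(T)-r(T_1)-r(T_2)$, all of whose monomials contain $T_2$. Replace $T_1,T_2$ by $sT_1,sT_2$. The three determinants are $1+O(s^p)$ as $s\to0$, so the homogeneous parts of degree less than $p$ have trace zero and can be deleted. The general case follows by continuity.
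\end{proof}

\subsection{The singular values of $\CR$}

\begin{lemma}\label{LEM widths}
Let $K\neq\emptyset$. As $\rho\to0$, we have $\#\{j:s_j>\rho\}\asymp|\ln\rho|^{d-1}$. For the special geometries in item $(iv)$ of Theorem~\ref{THM main},
\[
\#\{j:s_j>\rho\}\sim\frac{2}{(d-1)!}\left(\frac{|\ln\rho|}{\ln M}\right)^{d-1}.
\]
\end{lemma}

\begin{proof}
The function $\CR v$ is the extension of $v|_K$ with least energy, so $e(\CR v)^{1/2}\asymp\|v\|_{H^1(K)}$. The dimension of the space of harmonic polynomials of degree less than $N$ is asymptotic to $2N^{d-1}/(d-1)!$.

Cover $K$ by finitely many balls $B(x_i,r)$ with $B(x_i,2r)\subset D$. Requiring $v\in X_0$ to vanish to order $N$ at each $x_i$ imposes $O(N^{d-1})$ linear conditions. For such $v$, expansion in spherical harmonics gives $\|v\|_{H^1(K)}\leq CN2^{-N}\|v\|$. In the other direction, let $B(x_0,r_1)\subset K$ and $D\subset B(x_0,r_2)$. Every harmonic polynomial of degree less than $N$ satisfies $\|v\|_{L^2(K)}\geq(r_1/r_2)^{N+d/2}\|v\|$. The min-max principle gives the two-sided bound.

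For concentric balls the homogeneous harmonics diagonalize both norms. In degree $j\geq1$ the ratio $\|v\|_{H^1(K)}/\|v\|$ is comparable to $jM^{-j}$, which gives the asymptotic formula.

Finally let $d=2$, and identify $\Omega$ conformally with the annulus $1<r<M$, so that $\partial K$ corresponds to $r=1$. Put $u=Uv$, so $\|u\|\asymp\|v\|$. The range of $U$ contains every harmonic $u\in H^1(\Omega)$ that vanishes on $\partial K$: take $v$ with the same trace on $\partial D$. We have $e(\CR v,\varphi)=-e(u,\varphi)$ for $\varphi\in C_c^\infty(D)$. By the extension theorem,
\[
e(\CR v)^{1/2}\asymp\sup\Big\{\Big|\int_\Omega\nabla u\cdot\nabla\bar\varphi\Big|:\ \int_\Omega|\nabla\varphi|^2\leq1,\ \varphi=0\text{ near }\partial D\Big\}.
\]
For $1<M'<M$, the inequalities of Caccioppoli and Poincar\'e give
\[
c_{M'}\int_{r<M'}|\nabla u|^2\leq\|u\|^2\leq C\int_{r<M}|\nabla u|^2.
\]
The supremum and these Dirichlet integrals are conformally invariant. They are diagonalized by $\ln r$ and $(r^j-r^{-j})e^{\pm ij\vartheta}$. For the latter functions, the square of the supremum is comparable to $j$, and the Dirichlet integral over $r<M'$ is comparable to $j(M')^{2j}$, also when $M'=M$. By the min-max principle,
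\[
\frac{2|\ln\rho|}{\ln M}-C\leq\#\{j:s_j>\rho\}\leq\frac{2|\ln\rho|}{\ln M'}+C_{M'}.
\]
Letting $\rho\to0$ and then $M'\to M$ concludes the proof.
\end{proof}

\end{document}
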